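# Cubic lower bounds on Reidemeister moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two standard versions of Reidemeister's theorem can require cubically many moves. The first concerns link diagrams in which one unknotted component never crosses itself, which is the usual calculus for knots in a solid torus or handlebody. The second concerns spatial graphs, where the bound already holds for diagrams of a planar wheel. For unrestricted link diagrams the best known lower bound is quadratic, and we do not improve it.

## 1. Introduction

How far apart can two diagrams of the same link be, when distance is measured in Reidemeister moves? Hass and Lagarias [8] gave an exponential upper bound for the unknot, which Lackenby [13] reduced to a polynomial one. Coward and Lackenby [2] gave a computable bound for arbitrary links. Recently, Lackenby [14] proved a polynomial bound for each fixed link type, and asked whether one polynomial serves for all of them.

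Much less is known from below. Hass and Nowik [9] found unknot diagrams with $n$ crossings that need on the order of $n^2$ moves, and there are quadratic bounds for braid relations [3, 7]. We know of no published superquadratic lower bound for link diagrams. In this paper we prove cubic lower bounds in two closely related settings.

A *mixed diagram* is a link diagram with a distinguished component $A$, the *axis*, that has no self-crossings. A *mixed move* is a Reidemeister move from one mixed diagram to another. The axis is unknotted, so the rest of the link lies in a solid torus. By a theorem of Lambropoulou and Rourke [15, Theorem 5.2], links that are isotopic in this solid torus have mixed diagrams related by mixed moves.

**Theorem 1.1.** *For each positive integer $m$, there are two mixed diagrams of a two-component link, each with at most $24m$ crossings, with the following properties.*

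1. *They are related by a sequence of mixed moves.*
2. *Every such sequence contains at least $m^3$ moves of type III.*
3. *If the axis is allowed to cross itself, they are related by $O(m^2)$ Reidemeister moves.*

The intermediate diagrams in (2) may have any number of crossings.

Knots in a handlebody of genus $g$ are drawn in the same way, with $g$ fixed parallel lines in place of the axis [6].

**Corollary 1.2.** *For each $g\ge 1$, two diagrams of a knot in the handlebody of genus $g$, each with at most $n$ crossings, can be at least $\lfloor n/24\rfloor^3$ moves apart.*

For spatial graphs, the Reidemeister theorem of Kauffman [10] has two further moves. One slides a strand over or under a vertex. The other, a *vertex twist*, adds or removes a crossing between two edges that are adjacent at a vertex. A *wheel* consists of a cycle, called the rim, and one more vertex, called the hub, which is joined by a spoke to every vertex of the rim.

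**Theorem 1.3.** *Let $p\ge2$ and $N\ge1$. The wheel with $2p$ spokes has a diagram with $2N$ crossings that can be converted to a diagram with no crossings. The least number of vertex twists at the hub in any such conversion is exactly $Np(p-1)$.*

Taking $p=N=m$, we obtain a trivially embedded planar graph with $4m$ edges, and a diagram of it with $2m$ crossings, that needs at least $m^3-m^2$ moves to untangle.

These results fall short of Lackenby's question. We neither prove nor disprove that a universal polynomial exists. Nor do we beat the quadratic lower bound for unrestricted link diagrams, and part (3) of Theorem 1.1 shows that our examples cannot do so. What we prove is that, in each of the two settings, a universal polynomial must have degree at least three. In particular, any quadratic bound for links must use sequences in which a round component is made to cross itself. In both of our families the link or graph varies with $m$.

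### 1.1. Outline of the proof

As in [1] and [9], we find a function of diagrams that changes by a bounded amount under each move.

For Theorem 1.1, we lift a knot $K$ to the infinite cyclic cover of the complement of the axis. The linking number of two consecutive lifts is a coefficient of the $\eta$-function of Kojima and Yamasaki [12]. The diagram divides the cover into levels, and so it records at which levels this linking takes place. When the total linking is zero, we take the first moment of this distribution. A mixed move changes the moment by at most one.

We then construct a knot $J$ with only $O(p)$ crossings whose consecutive lifts have linking number $\pm p^2$. We join $J$ to its mirror image by a band, as in the symmetric unions of Kinoshita and Terasaka [11], so that the two contributions cancel. Winding the band $N$ times around the axis costs $6N$ crossings. It separates the two contributions by $N$ levels, and so creates a moment of $\pm Np^2$.

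For Theorem 1.3, we use a weighted sum of crossing signs, of the kind that gives the Wu and Simon invariants [4, 16]. Sums that include crossings between adjacent edges are studied for trivalent graphs in [5]. We choose weights that are at most one on pairs of spokes, but of order $p^2$ on a pair of opposite rim edges.

### 1.2. Structure of the paper

Section 2 defines the moment and bounds its change under a move. Section 3 constructs the knot $J$. Section 4 proves parts (1) and (2) of Theorem 1.1, and Corollary 1.2. Section 5 proves part (3). Section 6, which is independent of the others, deals with spatial graphs.

### 1.3. Notation

Diagrams lie on $S^2$ and are considered up to isotopy. Our lower bounds therefore also hold for diagrams in the plane. We write $\operatorname{lk}$ for the linking number of disjoint $1$-cycles in a copy of $\mathbb R^3$ or $S^3$.

## 2. The moment of a mixed diagram

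### 2.1. The cyclic cover

Regard $S^3$ as $S^2\times\mathbb R$ together with a top point and a bottom point. The second coordinate is the *height*.

Let $D$ be a mixed diagram of $A\cup K$, where $K$ is a knot with $\operatorname{lk}(K,A)=0$. Orient both components. Realise $D$ by a link in $S^2\times \mathbb R$, with $A$ at height zero.

The points vertically above $A$, together with the top point, form an open disc $H$ bounded by $A$. The knot $K$ meets $H$ transversely, once for each crossing at which it passes over $A$. We call these intersection points *punctures*. No two punctures lie on the same vertical line.

Let $\widetilde V\cong\mathbb R^3$ be the universal cover of $S^3-A$. Let $t$ be the covering transformation given by the positive meridian of $A$. The inverse image of $H$ is a union of planes $H_k=t^kH_0$, for $k\in\mathbb Z$. Each of them separates $\widetilde V$. We say that the side of $H_k$ containing $H_{k-1}$ lies *behind* $H_k$.

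### 2.2. Truncation

Let $W$ be a $1$-cycle in $\widetilde V$ that is transverse to $H_k$ and misses the lifts of the top and bottom points. Its *truncation* $W^k$ consists of the part of $W$ behind $H_k$, together with the vertical rays in $H_k$ that join the points of $W\cap H_k$ to the lift of the top point.

The algebraic intersection number of $W$ with $H_k$ is zero, so $W^k$ is a $1$-cycle. Truncation is additive in $W$, and
$$(tW)^{k+1}=t(W^k).$$
Moreover, $W^k=0$ for $k\ll0$ and $W^k=W$ for $k\gg0$.

### 2.3. The moment

Since $\operatorname{lk}(K,A)=0$, the knot $K$ lifts to a closed curve $\widetilde K$. Define
$$\eta(K)=\operatorname{lk}(\widetilde K,t\widetilde K),\qquad
\lambda_k(K)=\operatorname{lk}\big(\widetilde K,(t\widetilde K)^k\big).$$
The second linking number is defined because $\widetilde K$ is disjoint from $(t\widetilde K)^k$. Indeed, it misses $t\widetilde K$, and a point of $\widetilde K$ on one of the rays would give two punctures on the same vertical line.

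The number $\eta(K)$ is invariant under isotopy of $K$ in $S^3-A$, and it does not depend on the orientations. We have $\lambda_k(K)=0$ for $k\ll0$ and $\lambda_k(K)=\eta(K)$ for $k\gg0$. So when $\eta(K)=0$, the sum
$$\Psi(D)=\sum_{k\in\mathbb Z}\lambda_k(K)$$
is finite. We call it the *moment* of $D$. Changing the lift $\widetilde K$ or the plane $H_0$ only shifts the index $k$. Reversing the orientation of $K$ has no effect.

**Proposition 2.1.** *Suppose that $\eta(K)=0$. Then $\Psi(D)$ depends only on $D$ and the orientation of $A$. It is unchanged by mixed moves of types I and II. A mixed move of type III changes it by at most one.*

*Proof.* An isotopy of $S^2$ carries the whole construction with it. Two realisations of the same diagram are joined by linear interpolation of heights, which fixes $A$. A mixed move can also be realised by an isotopy of $K$ that fixes $A$. We follow the cycles $\widetilde K$ and $(t\widetilde K)^k$ through these isotopies. Their linking number is constant as long as they move continuously and stay disjoint.

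For a vertical isotopy, or a move that does not involve $A$, the punctures stay on distinct vertical lines. So the cycles stay disjoint, and no $\lambda_k$ changes.

Consider a move of type II between $K$ and $A$. If the strand of $K$ is below $A$, it does not meet $H$. If it is above $A$, two adjacent punctures are created or destroyed, over a short arc of $A$ that contains no other crossing. They lift to $\widetilde K$ in some plane $H_j$, and to $t\widetilde K$ in $H_{j+1}$.

- In $H_j$, the new punctures of $\widetilde K$ miss all the rays.
- In $H_{j+1}$, the truncation changes by the boundary of a small disc together with the thin region between two adjacent rays. This $2$-chain misses $\widetilde K$.

So again no $\lambda_k$ changes.

Finally, consider a move of type III involving $A$. The other two strands belong to $K$. Unless both are above $A$, the punctures stay on distinct vertical lines and nothing changes. If both are above $A$, then at one instant a puncture $u$ passes directly above a puncture $v$.

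At that instant, $\widetilde K$ meets $(t\widetilde K)^k$ exactly when $H_k$ contains both the lift of $u$ to $\widetilde K$ and the lift of $v$ to $t\widetilde K$. This holds for at most one $k$. For that $k$, the curve $\widetilde K$ passes once through one ray, so $\lambda_k$ changes by $\pm1$. ∎

## 3. A knot with large linking in the cover

We now take $S^2=\mathbb R^2\cup\{\infty\}$, with coordinates $(x,y)$ and height $z$. The axis $A$ is the $x$-axis, closed up at $\infty$. Write $y=r\cos\theta$ and $z=r\sin\theta$.

The inverse image of $\mathbb R^3-A$ in $\widetilde V$ has coordinates $(x,\theta,r)\in\mathbb R\times\mathbb R\times(0,\infty)$. Linking numbers of cycles in this set may be computed there. The planes $H_k$ are given by $\theta\equiv\pi/2 \pmod{2\pi}$. One of $t^{\pm1}$ adds $2\pi$ to $\theta$.

**Lemma 3.1.** *For each $p\ge1$, there is a knot $J$ with $\operatorname{lk}(J,A)=0$ and $\eta(J)=\pm p^2$, such that $A\cup J$ has a mixed diagram with $9p-1$ crossings.*

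*Proof.* Orient $A$ so that $t$ adds $2\pi$ to $\theta$. We begin with the case $p=1$.

Consider the two disjoint polygonal arcs in the plane with successive vertices
$$(0,-1),\ (0,2),\ (2,2),\ (2,-1)\qquad\text{and}\qquad(1,1),\ (1,-2),\ (3,-2),\ (3,1).$$
Let $X$ and $Y$ be the boundaries of thin regular neighbourhoods of the first and second arcs respectively. These are disjoint simple closed curves, and each crosses the axis four times. Let each pass over $A$ at its leftmost and rightmost crossings, and under $A$ at the other two. Realise them in the plane $z=0$, apart from small semicircles around $A$ at the crossings.

Each curve consists of an outer long arc, an inner long arc and two short hooks around $A$. They lift as follows.

- Lift the outer arc of $X$ to $\theta=0$. Following either hook, first over and then under $A$, increases $\theta$ to $2\pi$. So $X$ has a closed lift $\widetilde X$, with its inner arc at $\theta=2\pi$.
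- Lift the outer arc of $Y$ to $\theta=\pi$. Following either hook decreases $\theta$ to $-\pi$, and the tips of the hooks lie at $\theta=0$. This gives a closed lift $\widetilde Y$.

Project to the $(x,\theta)$-plane. Up to a small error, $\widetilde X$ and $\widetilde Y$ project to the boundaries of the rectangles
$$[0,2]\times[0,2\pi]\qquad\text{and}\qquad[1,3]\times[-\pi,\pi].$$
Along the hooks, which give the sides parallel to the $\theta$-axis, $r$ is at most about $1$. Along the other sides, away from their ends, $r$ is about $2$.

The curve $t\widetilde Y$ projects to the boundary of $[1,3]\times[\pi,3\pi]$. This crosses the projection of $\widetilde X$ twice. At $(2,\pi)$ the curve $t\widetilde Y$ has the larger value of $r$, and at $(1,2\pi)$ the curve $\widetilde X$ does. Hence
$$\operatorname{lk}(\widetilde X,t\widetilde Y)=\pm1.$$
Each of the pairs $(\widetilde X,t\widetilde X)$, $(\widetilde Y,t\widetilde Y)$ and $(\widetilde Y,t\widetilde X)$ consists of disjoint curves lying in opposite closed half-spaces bounded by a plane $\theta=\text{constant}$. So these three linking numbers vanish.

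Now join $X$ to $Y$ by a thin flat band, running straight from the outer arc of $X$ near $(2,3/2)$ to the tip of $Y$ near $(3,1)$. Orient $X$ and $Y$ compatibly with this band, and call the resulting knot $J_1$. Its projection is a simple closed curve that crosses $A$ eight times.

The band lifts to the plane $\theta=0$, where it joins $\widetilde X$ to $\widetilde Y$ and misses all their other translates. It therefore contributes nothing to the linking number, and
$$\eta(J_1)=\operatorname{lk}(\widetilde X+\widetilde Y,\ t\widetilde X+t\widetilde Y)=\pm1.$$

For general $p$, take $p$ parallel copies of $J_1$ in the diagram. Join them into a single knot $J$ by inserting the braid $\sigma_1\cdots\sigma_{p-1}$ away from $A$. The diagram has $8p+(p-1)$ crossings. The lift $\widetilde J$ is homologous to $p\widetilde J_1$ within a thin neighbourhood of $\widetilde J_1$, and this neighbourhood is disjoint from its translates. So $\eta(J)=p^2\eta(J_1)=\pm p^2$. ∎

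## 4. Twisted symmetric unions

### 4.1. The diagrams

Translate the knot $J$ of Lemma 3.1 into the region $x<-2$. Let $J'$ be its image under the reflection $\rho(x,y,z)=(-x,y,z)$.

Join $J$ to $J'$ by a thin strip $S$ that is invariant under $\rho$. We attach $S$ at the top of the diagram of $J$. We choose it so that its projection is embedded in the half-plane $y>0$ and meets the diagrams of $J$ and $J'$ only at its ends. In the slab $|x|\le1$, we take $S$ to be
$$\{\,r=3,\ \ \pi/4\le\theta\le\pi/4+\delta\,\}$$
for some small $\delta>0$. Let $K_0$ be the resulting band sum of $J$ and $J'$.

Let $\psi(x)$ equal $0$ for $x\le-1$, equal $1$ for $x\ge1$, and be linear in between. For an integer $N\ge0$, let $\tau_N$ rotate each plane $x=\text{constant}$ about $A$ through the angle $2\pi N\psi(x)$. This homeomorphism is the identity outside the slab. Put $K_N=\tau_N(K_0)$ and $S_N=\tau_N(S)$, and let $D_N$ be the diagram of $A\cup K_N$.

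In the slab, $K_N$ consists of two helices. Each crosses $A$ in the diagram $2N$ times, and they cross each other $2N$ times. So $D_N$ is a mixed diagram with
$$18p-2+6N$$
crossings.

### 4.2. Their moments

**Proposition 4.1.** *For either orientation of $A$, we have $\eta(K_N)=0$ and $|\Psi(D_N)|=Np^2$.*

*Proof.* Choose a lift $\widetilde J$. Let $\widetilde J'$ be its image under the map $(x,\theta,r)\mapsto(-x,\theta,r)$, which lifts $\rho$.

The map $\tau_N$ has a lift that is the identity for $x\le-1$ and equals $t^M$ for $x\ge1$. Here $M=\pm N$, with the sign determined by the orientation of $A$. So, for suitable orientations and a suitable lift $\widetilde S_N$, there is an equality of $1$-cycles
$$\widetilde K_N=\widetilde J+\partial\widetilde S_N+t^M\widetilde J'.$$

We claim that the strip contributes nothing to $\lambda_k(K_N)$. The intersection $S_N\cap H$ consists of $N$ disjoint segments in the slab, all at height $3$.

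First, $\widetilde S_N$ is disjoint from $(t\widetilde K_N)^k$. It misses $t\widetilde K_N$, because it meets the inverse image of $K_N$ only in $\widetilde K_N$. It misses the rays outside the slab, because $S_N$ does not meet $H$ there. It misses the rays inside the slab, because these start at height $3$ on $t\widetilde S_N$ and go upwards. Hence
$$\operatorname{lk}\big(\partial\widetilde S_N,\ (t\widetilde K_N)^k\big)=0.$$

Second, the cycle $(t\,\partial\widetilde S_N)^k$ bounds the following $2$-chain: the part of $t\widetilde S_N$ behind $H_k$, together with the rays rising from $t\widetilde S_N\cap H_k$. This chain misses $\widetilde J$ and $t^M\widetilde J'$. The claim follows.

There are also no cross terms between the two knots. The curve $\widetilde J$ bounds in the contractible region $\{x<0\}$ of our coordinate chart, and this region misses the truncation of every lift of $J'$. The same holds with the two sides interchanged. Therefore
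$$\lambda_k(K_N)=\operatorname{lk}\big(\widetilde J,(t\widetilde J)^k\big)+\operatorname{lk}\big(t^M\widetilde J',(t^{M+1}\widetilde J')^k\big).$$

Write $f(k)=\lambda_k(J)$ for the first term. The lifted reflection preserves each $H_k$ and its two sides, takes vertical rays to vertical rays, and reverses the orientation of $\widetilde V$. So $\lambda_k(J')=-f(k)$. Applying $t^{-M}$ to the second term gives
$$\lambda_k(K_N)=f(k)-f(k-M).$$

Now $f(k)=0$ for $k\ll0$, and $f(k)=\eta(J)$ for $k\gg0$. Taking $k$ large shows that $\eta(K_N)=0$. Summing over $k$ gives
$$\Psi(D_N)=M\,\eta(J)=\pm Np^2.\qquad∎$$

### 4.3. The lower bound

*Proof of Theorem 1.1 (1) and (2).* Take $p=N=m$. Then $D_0$ and $D_N$ have at most $24m$ crossings.

Rotating through the angle $2\pi sN\psi(x)$, for $0\le s\le1$, gives an isotopy from $K_0$ to $K_N$ in the complement of $A$. So the two diagrams are related by mixed moves [15].

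Consider any sequence of mixed moves from $D_N$ to $D_0$. Orient $A$, and carry this orientation along the sequence. Since $\eta$ is an isotopy invariant, it vanishes throughout, so the moment is always defined. By Proposition 4.1, the moment starts at $\pm m^3$. It ends at $0$, whichever orientation $A$ has at the end. By Proposition 2.1, the sequence contains at least $m^3$ moves of type III. ∎

*Proof of Corollary 1.2.* Take $m=\lfloor n/24\rfloor$, which we may assume is positive. The isotopy above keeps the knot within a bounded distance of $A$. So we may add $g-1$ fixed lines parallel to $A$, far enough away that they create no crossings and the two knots remain isotopic.

Given a sequence of moves between the resulting diagrams, delete these extra lines. Each move becomes a mixed move or an isotopy of the diagram. Now apply Theorem 1.1 (2). ∎

## 5. Allowing the axis to cross itself

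Part (3) of Theorem 1.1 is the case $p=N=m$ of the following result. Its proof is the familiar belt trick.

**Proposition 5.1.** *The diagrams $D_N$ and $D_0$ are related by $O(Np)$ unrestricted Reidemeister moves.*

*Proof.* Let $T$ be a disc containing the diagram of $J'$ and none of the other crossings. Four arcs leave $T$. The axis and the two edges of the strip leave to the left, and the axis also leaves to the right.

The diagram in $T$ has $O(p)$ crossings and can be drawn with $O(p)$ local extrema. So an arc can be pushed across $T$, over everything or under everything, using $O(p)$ moves. Call this a *pass*.

The crossings in the slab form $N$ full twists on three strands. It suffices to remove the twist nearest to $T$ using six passes and a bounded number of further moves.

Redraw the fourth arc so that it leaves $T$ on the left, beside the other three, and runs alongside this twist. Let $\Delta_j^2$ denote the full twist on the first $j$ strands. In the braid group on four strands,
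$$\Delta_4^2=\Delta_3^2\,\gamma,\qquad \gamma=\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3,$$
and $\gamma$ commutes with $\Delta_3^2$. So boundedly many moves replace the twist by $\Delta_4^{\pm2}\gamma^{\mp1}$, with $\gamma^{\mp 1}$ next to $T$.

In the braid $\gamma^{\mp1}$, the fourth strand makes a loop around the other three. Slide this loop off the far side of $T$, using one pass over $T$ and one pass under it. This leaves only kinks in the fourth strand, which we remove by moves of type I.

Next, boundedly many moves turn $\Delta_4^{\pm2}$ into a single curl in a flat ribbon of four parallel strands. The ribbon ends at $T$, so its self-crossing can be slid off that end using four passes. What remains is a planar spiral, which is removed by an isotopy of the sphere. ∎

## 6. Spatial graphs

### 6.1. Weighted writhe

Let $G$ be a finite oriented graph without loops. For a vertex $v$ and an edge $e$, set $[v:e]=1$ if $e$ ends at $v$, set $[v:e]=-1$ if $e$ starts at $v$, and set $[v:e]=0$ otherwise.

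A *weight* is a symmetric real function $w$ on pairs of edges such that
$$\sum_e[v:e]\,w(e,f)=0$$
for every vertex $v$ and every edge $f$. For a diagram $D$ of $G$, define
$$\Phi_w(D)=\sum_c\operatorname{sign}(c)\,w(e_c,f_c).$$
The sum runs over the crossings $c$ of $D$, and $e_c$ and $f_c$ are the edges that cross at $c$.

**Lemma 6.1.** *The number $\Phi_w$ is unchanged by moves of types II and III, and by sliding a strand over or under a vertex. A move of type I on an edge $e$ changes it by $\pm w(e,e)$. A vertex twist of edges $e$ and $f$ changes it by $\pm w(e,f)$.*

*Proof.* A move of type II adds or removes two crossings of opposite sign between the same edges. A move of type III preserves the sign and the edges of each crossing. A move of type I, or a vertex twist, adds or removes a single crossing.

Suppose that a strand of an edge $f$ slides across a vertex $v$. Its new position, followed by the reverse of its old position, is an oriented loop around $v$. Each edge $e$ at $v$ crosses this loop once, with sign $\epsilon[v:e]$, where $\epsilon=\pm1$ does not depend on $e$. So $\Phi_w$ changes by $\epsilon\sum_e[v:e]\,w(e,f)$, which is zero. ∎

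### 6.2. A weight on the wheel

Label the rim vertices $v_1,\dots,v_{2p}$, with indices taken modulo $2p$. Let $s_i$ be the spoke from the hub to $v_i$. Let $r_i$ be the rim edge from $v_i$ to $v_{i+1}$.

**Lemma 6.2.** *There is a weight $w$ on the wheel such that:*

1. *$w(e,f)=0$ if $e=f$, or if $e$ and $f$ share a rim vertex;*
2. *$|w(s_a,s_b)|\le1$ for all $a$ and $b$;*
3. *$w(r_0,r_p)=-p(p-1)/2$.*

*Proof.* Divide the indices into the two halves $\{1,\dots,p\}$ and $\{p+1,\dots,2p\}$. On $\mathbb R^{2p}$, with standard basis $\varepsilon_1,\dots,\varepsilon_{2p}$, define a symmetric bilinear form $Q$ by
$$Q(\varepsilon_a,\varepsilon_b)=\begin{cases}0&\text{if }a=b,\\ 1&\text{if }a\ne b\text{ lie in the same half},\\ -(p-1)/p&\text{if }a,b\text{ lie in different halves}.\end{cases}$$
Each row of this matrix sums to zero. So $Q$ descends to the quotient of $\mathbb R^{2p}$ by the vector $(1,\dots,1)$. In this quotient, $u_i=\varepsilon_1+\dots+\varepsilon_i$ is well defined for $i$ modulo $2p$. Set
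$$g(i,j)=-\tfrac12\,Q(u_i-u_j,\ u_i-u_j).$$
Then $g$ is symmetric, $g(i,i)=0$, and $g(i-1,i)=-\tfrac12Q(\varepsilon_i,\varepsilon_i)=0$.

Let $C_i$ be the $1$-cycle $s_i+r_i-s_{i+1}$, and write $C_i(e)$ for its coefficient on the edge $e$. Define
$$w(e,f)=\sum_{i,j}g(i,j)\,C_i(e)\,C_j(f).$$
This is a weight, because $g$ is symmetric and each $C_i$ is a cycle. Its values are
$$\begin{aligned}
w(r_i,r_j)&=g(i,j),\\
w(s_a,r_j)&=g(a,j)-g(a-1,j),\\
w(s_a,s_b)&=g(a,b)-g(a-1,b)-g(a,b-1)+g(a-1,b-1)=Q(\varepsilon_a,\varepsilon_b).
\end{aligned}$$

The edges at $v_a$ are $r_{a-1}$, $r_a$ and $s_a$. So (1) follows from the vanishing of $g(i,i)$, $g(i-1,i)$ and $Q(\varepsilon_a,\varepsilon_a)$. The last displayed formula gives (2). Finally,
$$w(r_0,r_p)=-\tfrac12Q(u_p,u_p)=-\tfrac12p(p-1),$$
which is (3). ∎

### 6.3. Counting the vertex twists

*Proof of Theorem 1.3.* Draw the wheel on $\mathbb R^2\cup\{\infty\}$ with its hub at $\infty$. Let the rim be the boundary of the rectangle $[-2,2]\times[-1,1]$. Place $v_1,\dots,v_p$ on its right side and the other rim vertices on its left side. Draw the spokes as horizontal rays. The top and bottom sides of the rectangle then lie in $r_0$ and $r_p$.

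Insert $N$ full twists between these two edges in the strip $|x|\le1$. Call the resulting diagram $W$. It has $2N$ crossings, all of the same sign and all between $r_0$ and $r_p$.

For the lower bound, use the weight of Lemma 6.2. Then $|\Phi_w(W)|=Np(p-1)$, whereas $\Phi_w$ vanishes on any diagram without crossings. By Lemmas 6.1 and 6.2, the only moves that change $\Phi_w$ are vertex twists at the hub, and each changes it by at most one. So at least $Np(p-1)$ of them are needed.

For the upper bound, rotate the right-hand end of the rim $N$ times about the $x$-axis, so as to undo the twists. Keep everything in the region $x\ge4$ fixed. This isotopy can be taken to be supported away from the hub, so it is realised by moves that do not involve the hub [10].

It transfers the $N$ full twists to the $p$ spokes on the right. These now form a braid next to the hub, with $Np(p-1)$ crossings, and the diagram has no other crossings. Remove them one at a time by vertex twists. ∎
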